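\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\F}{{\cal F}}

\begin{document}
\title{Sharp bounds and large Bell violations for states with
positive partial transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large a Bell violation is compatible with positive
partial transposes. The Werner--Wolf bound $2^{(n-p)/2}$ is
extended to arbitrary families of positive transposes, and to $m$
equally spaced spin directions per site. Both extensions are
optimal within a factor of two. With three settings, an $n$ qubit
state which is separable across every cut reaches the violation
$\frac12(9/8)^{n/2}$. With many outcomes the violation grows like
a power of the local dimension $d$. Up to logarithms it is at
least $d^{0.29}$ for an explicit bipartite state, and $d^{n/2-1}$
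for $n$ parties with all partial transposes positive. Thus Peres'
conjecture does not even hold approximately.
\end{abstract}
\maketitle

\section{Introduction}

That a state is entangled says little about how far its
correlations can depart from those of a local classical model. The
natural test case is provided by states with positive partial
transpose (PPT) \cite{Per}, from which no pure entanglement can be
distilled \cite{Hor}. Peres expected them to obey all Bell
inequalities \cite{Per2}. This turned out to be false, but the
counterexamples violate their inequalities by very little. Our
subject is the size which such violations can have.

Consider $n\geq2$ finite dimensional systems. At site $k$ a
setting $x_k$ is chosen from a finite list, and an outcome $a_k$
is recorded. A Bell expression is a real linear combination
$\sum M(a|x)P(a|x)$ of the observed probabilities. Its {\bf local
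bound} $\|M\|$ is its largest modulus when each $a_k$ is a
function of $x_k$. For given quantum measurements the expression
equals $\tr\rho B$ for a Bell operator $B$, and we call
\begin{equation}
 V=|\tr\rho B|/\|M\|
\end{equation}
the {\bf violation}. We write $\rho^{T_\alpha}$ for the transpose
on the sites in $\alpha\subset\{1,\dots,n\}$, and call $\rho$
{\bf fully PPT} if all these operators are positive. Earlier
results can be sorted by the type of experiment.

\begin{description}
\item[(T)] {\bf Two settings.} Suppose that
$\rho^{T_\alpha}\geq0$ for all unions $\alpha$ of blocks of a
partition into $p$ blocks. Werner and Wolf \cite{WW} proved
$V\leq2^{(n-p)/2}$ for Mermin's inequality. Later they showed that
fully PPT states satisfy all correlation inequalities with two
settings \cite{WW2}.

\item[(C)] {\bf Other families of cuts.} D\"ur \cite{Dur} reached
$V=2^{(n-1)/2}/(n+1)$ with all single site transposes positive.
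The distillability of cuts which such a violation enforces was
studied in \cite{Acin,Mas}.

\item[(S)] {\bf More settings.} The inequalities of \cite{NLP},
with $m$ equally spaced spin directions, hold for fully PPT
states. However, V\'ertesi and Brunner \cite{VB1} found a fully
PPT state of three qubits giving $3.0187$ against a classical
maximum of $3$. Their expression contains marginals, i.e., it uses
$\one$ as a third observable. Products of such states gain only a
fraction of a percent per site.

\item[(O)] {\bf More outcomes.} The bipartite conjecture was
refuted in \cite{VB2}, with a margin of order $10^{-4}$. In the
higher dimensional families of \cite{YO,PV} the margin tends to
zero as $d$ grows. Parallel repetition \cite{Rao} amplifies any
violation, but at a rate governed by the margin one starts from.
By contrast, unrestricted bipartite states reach $V$ of order
$d/\ln^2d$ \cite{BRSW}, and no state of $n$ parties exceeds
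$(2d-1)^{n-1}$ \cite{Lou}.
\end{description}

In Section~IV we find, within a factor $\sqrt2$, the best bound
for all correlation inequalities with two settings and {\it any}
family of positive transposes. It contains the bounds in (T), and
shows that D\"ur's value is optimal for large $n$. We also
determine the exact exponential rate at which fully PPT states
violate correlation inequalities, for any given spin directions.

Our main result, in Section~V, concerns (O). There are fully PPT
states with local dimension $d$ such that
\begin{align}
 V&\geq c\,d^{\,\log_4(3/2)}/\ln^2d &&(n=2),\label{main2}\\
 V&\geq c_n\,d^{\,n/2-1}/(\ln d)^{n+1/2} &&(n\geq3),\label{mainn}
\end{align}
where $c,c_n>0$ do not depend on $d$, and
$\log_4(3/2)=0.292\ldots$.

\section{Correlation inequalities with many settings}

A correlation expression uses outcomes $\pm1$, and has the Bell
operator $B=\sum_xM_x\,A^1_{x_1}\otimes\cdots\otimes A^n_{x_n}$.
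Its local bound is the maximum of $|M(a)|$, where
$M(a)=\sum_xM_x\,a^1_{x_1}\cdots a^n_{x_n}$ and each $a^k$ is a
vector of signs.

By {\bf spin observables} we mean operators $A_x=v_x\cdot\gamma$,
with unit vectors $v_x\in{\mathbb R}^r$ and anticommuting
Hermitian unitaries $\gamma_1,\dots,\gamma_r$, $r\geq2$. For a
qubit the $\gamma$'s are Pauli matrices. Writing
$\gamma_j=\gamma_{j_1}\otimes\cdots\otimes\gamma_{j_n}$, we have
\begin{equation}\label{bdef}
 B=\sum_jb_j\gamma_j,\qquad
 b=\sum_xM_x\,v^1_{x_1}\otimes\cdots\otimes v^n_{x_n}.
\end{equation}

The directions at a site will enter only through one number. Let
$\Gamma_{xy}=v_x\cdot v_y$, and let $\kappa$ be the least constant
for which some random sign vector $a$ satisfies the matrix
inequality
\begin{equation}\label{kappa}
 \Gamma\leq\kappa\,\E(aa^T).
\end{equation}
The diagonal shows that $\kappa\geq1$, with equality iff $\Gamma$
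is itself a correlation matrix of signs. For two directions this
is always the case. Tensor products preserve inequalities between
positive matrices, so
$|b|^2=M^T(\bigotimes_k\Gamma^k)M\leq K\,\E M(a)^2$, where
$K=\prod_k\kappa_k$. Hence
\begin{equation}\label{bK}
 |b|\leq\sqrt K\,\|M\|.
\end{equation}
Finding $\kappa$ is a strictly feasible semidefinite program,
whose dual is
\begin{equation}\label{dual}
 \kappa=\max\{\tr Z\Gamma:\ Z\geq0,\ a^TZa\leq1\ \forall a\}.
\end{equation}

We evaluate $\kappa$ by the argument familiar from the positive
semidefinite Grothendieck inequality \cite{BBT}. Let $u$ be a
random unit vector, and $a_x={\rm sgn}(v_x\cdot u)$. Suppose that
$\E\,uu^T=\one/r$, and $\E\,a_xu=\eta v_x$ for all $x$. Bessel's
inequality for the orthonormal functions
$\sqrt r\,u_1,\dots,\sqrt r\,u_r$ gives
$\E(\sum z_xa_x)^2\geq r\eta^2|\sum z_xv_x|^2$ for all real $z$.
In the other direction, take probability weights $\mu_x$ and
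$Z_{xy}=\mu_x\mu_y\,v_x\cdot v_y$. Then
$\tr Z\Gamma=\tr(\sum\mu_xv_xv_x^T)^2\geq1/r$, and
$a^TZa\leq\eta'^2$ with $\eta'=\max_a|\sum\mu_xa_xv_x|$. Thus
\begin{equation}\label{etas}
 1/(r\eta'^2)\leq\kappa\leq1/(r\eta^2).
\end{equation}

With $u$ uniform on the sphere, $\eta=\E|u_1|$ for all directions.
Moreover, $\eta'=\max_u\sum\mu_x|v_x\cdot u|$ tends to this value
as $\mu$ approaches the uniform measure. So the supremum of
$\kappa$ over finite sets of directions is $1/(r(\E|u_1|)^2)$.
This is $4/3$ for qubits, and tends to $\pi/2$ as $r\to\infty$.

Next take $m\geq2$ {\bf equally spaced} directions in a plane, at
angles $\varphi_x=\pi x/m$, with $\mu_x=1/m$. The longest signed
sums are the sums of $m$ consecutive vertices of the regular
$2m$-gon, so $\eta'=\eta_m\equiv1/(m\sin\frac\pi{2m})$. Let $u$
be uniform on the $2m$ directions of these sums. Those with
$v_x\cdot u>0$ are again $m$ consecutive vertices of a regular
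$2m$-gon, placed symmetrically about $v_x$. Hence also
$\eta=\eta_m$, and $\kappa$ equals
\begin{equation}\label{kappam}
 \kappa(m)=\frac1{2\eta_m^2}=\frac{m^2}2\sin^2\frac\pi{2m}.
\end{equation}
In particular, $\kappa(2)=1$ and $\kappa(3)=9/8$.

\section{Violations with many outcomes in Quantum Mechanics}

We now turn any operator with vanishing partial traces into a Bell
operator, with a local bound that can be controlled. Measuring in
many generic bases is an established route to large violations by
pure states \cite{JP,BRSW}. The point here is that the
coefficients can be adapted to an arbitrary mixed state.

Let ${\cal L}$ be the real space of traceless Hermitian $d\times
d$ matrices, with the Hilbert--Schmidt norm $\|\cdot\|_2$. A
setting is a unitary $U$, and its outcomes correspond to the
projections $\psi^U_a=U|a\rangle\langle a|U^*$. The Haar average
of their tensor powers is
\begin{equation}\label{haar}
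 \E\,(\psi_a^U)^{\otimes q}
  =\frac{\sum_\pi\pi}{d(d+1)\cdots(d+q-1)},
\end{equation}
where $\pi$ runs over the permutations of the $q$ factors. Fix $q$
as the least even integer with $q\geq\ln(d+1)$. By
Carath\'eodory's theorem there is a finitely supported probability
measure $\mu$ for which (\ref{haar}) holds for this $q$ and all
$a$, and hence for all smaller powers. Averages over $U$ will
refer to $\mu$, so the number of settings is finite.

Let $H\in{\cal L}$ with $\|H\|_2=1$. The second moment gives
\begin{equation}\label{recon}
 (d+1)\,\E\sum_a\tr(H\psi^U_a)\,\psi^U_a=H.
\end{equation}
In the $q^{\rm th}$ moment every permutation contributes a product
of factors $\tr H^l$, each of modulus at most one. Therefore
$\E\sum_a(\tr H\psi_a^U)^q\leq q!/(d+1)^{q-1}$, and
\begin{eqnarray}
 (d+1)\,\E\max_a|\tr H\psi_a^U|
  &\leq&\bigl((d+1)\,q!\bigr)^{1/q}\leq L_d,\label{Ld}\\
 L_d&\equiv&\frac e2\bigl(3+\ln(d+1)\bigr),\nonumber
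\end{eqnarray}
where we used $(d+1)^{1/q}\leq e$ and $(q!)^{1/q}\leq(q+1)/2$.

Given $B\in{\cal L}^{\otimes n}$, define a Bell expression by
\begin{equation}\label{MB}
 M(a|U)=\tr\Bigl(B\bigotimes_{k=1}^n
         (d+1)\,\mu(U_k)\,\psi^{U_k}_{a_k}\Bigr).
\end{equation}
By (\ref{recon}) its Bell operator is $B$ itself. If the outcomes
are functions $a_k(U)$, its value is $\tr
B(X_1\otimes\cdots\otimes X_n)$, where $X_k$ is the traceless part
of $(d+1)\,\E\,\psi^U_{a_k(U)}$. By (\ref{Ld}) we have $|\tr
HX_k|\leq L_d$ for every unit vector $H\in{\cal L}$, that is,
$\|X_k\|_2\leq L_d$. So every state satisfies
\begin{equation}\label{Vgen}
 V\geq\frac{|\tr\rho B|}{L_d^n\,\|B\|_\varepsilon},
\end{equation}
where $\|B\|_\varepsilon$ is the maximum of $\tr
B(H_1\otimes\cdots\otimes H_n)$ over unit vectors
$H_k\in{\cal L}$.

For two parties we can optimize over $B$. Choose an orthonormal
basis $H_1,\dots,H_{d^2-1}$ of ${\cal L}$, put $H_0=\one/\sqrt d$,
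and let $C_{jl}=\tr\rho(H_j\otimes H_l)$. The trace norm of $C$ is
the {\bf realignment norm} $\|\rho\|_R$ \cite{CCNR}. It is the
same for any orthonormal operator bases, and multiplicative under
tensor products of states. The zeroth row and column of $C$ have
length at most $1/\sqrt d$ each, so deleting them lowers the trace
norm by at most $2/\sqrt d$. Let $O$ be an orthogonal polar factor
of the remaining matrix, and
$B=\sum_{j,l\geq1}O_{jl}H_j\otimes H_l$. Then
$\|B\|_\varepsilon=1$, and we get
\begin{equation}\label{VR}
 V\geq\bigl(\|\rho\|_R-2/\sqrt d\,\bigr)/L_d^2.
\end{equation}

For more parties we will choose $B$ at random, as was done for
unrestricted states in \cite{PG}. We need the following estimate
\cite[Theorem~4.1]{Tropp}. If the $g_j$ are independent standard
Gaussians, and the $Y_j$ are Hermitian $D\times D$ matrices with
$\sum Y_j^2\leq s^2\one$, then $\|\sum g_jY_j\|\geq t$ has
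probability at most $2De^{-t^2/2s^2}$. By a union bound and
integration, the maximum $w$ of $J$ such norms, independent or
not, obeys
\begin{equation}\label{gauss}
 \E\,w^2\leq2s^2\bigl(1+\ln(2JD)\bigr).
\end{equation}
The case $D=1$ covers scalar Gaussians.

\section{Positive Partial Transposes and Sharp Bounds}

Let $\F$ be any family of subsets, and assume
$\rho^{T_\alpha}\geq0$ for $\alpha\in\F$. Without loss $\F$
contains $\emptyset$ and is closed under complements. We identify
subsets with strings in $\{0,1\}^n$, added modulo two, and write
$\bar s$ for the complement of $s$. The quantity which takes the
place of $2^{(n-p)/2}$ is
\begin{equation}\label{G}
 G(\F)=2^{n/2}\max_{\emptyset\neq S\subset\{0,1\}^n}
        \frac{\sqrt{|S|}}{|S+\F|}.
\end{equation}
The unions of blocks of a partition form a group ${\cal P}$ of
order $2^p$. Then $|S+{\cal P}|\geq\max(|S|,2^p)$, with equality
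for $S={\cal P}$, and hence $G({\cal P})=2^{(n-p)/2}$.

We begin with qubits and directions in the $xy$-plane. Let
$c_j=\tr\rho\sigma_j$ for $j\in\{x,y\}^n$, and
$\delta_s=|\langle s|\rho|\bar s\rangle|$. The products $\sigma_j$
form an orthogonal basis of the antidiagonal matrices, so
$|c|=2^{n/2}|\delta|$. Consider the probability distribution
$f_t=\frac12(\langle t|\rho|t\rangle+\langle\bar t|\rho|\bar
t\rangle)$. The transposition $T_\alpha$ leaves the diagonal
alone, and moves the entry $(s,\bar s)$ to $(s+\alpha,\bar
s+\alpha)$. Positivity of a $2\times2$ minor thus gives
$\delta_s\leq f_{s+\alpha}$ for all $\alpha\in\F$. With
$S_\lambda=\{s:\delta_s>\lambda\}$ this means that $f>\lambda$ on
$S_\lambda+\F$. Since $\delta$ is the integral of the indicator
functions of the $S_\lambda$,
\begin{eqnarray}
 |c|&\leq&2^{n/2}\int_0^\infty\!\sqrt{|S_\lambda|}\,d\lambda
   \leq G(\F)\int_0^\infty\!|S_\lambda+\F|\,d\lambda\nonumber\\
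  &\leq&G(\F)\sum_tf_t=G(\F).
\end{eqnarray}
Combining $\tr\rho B=b\cdot c$ with (\ref{bK}), we obtain for all
correlation inequalities and coplanar directions
\begin{equation}\label{upper}
 V\leq\sqrt K\,G(\F).
\end{equation}

For two settings $K=1$, and the bound extends to all dimensions
and observables by the reduction used in \cite{Mas}. By convexity
we may assume that both observables at a site square to $\one$. By
Jordan's lemma they are then block diagonal, with irreducible
blocks of size one or two. In a block of size two they are
traceless, and lie in the $xy$-plane for a suitable basis. A block
of size one can be regarded as a qubit in an eigenstate of
$\sigma_x$, with observables $\pm\sigma_x$. Projecting locally
onto the blocks preserves the positivity of each partial
transpose, and writes $\tr\rho B$ as a convex combination of terms
obeying (\ref{upper}).

To see how good the bound is, take a maximizing set $S$ in
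(\ref{G}). It is closed under complements, because adding
complements does not change $S+\F$. For phases $y_s$ with $y_{\bar
s}=y_s^*$ put
\begin{equation}\label{rhoS}
 \rho=\frac1{|S+\F|}\Bigl(\sum_{t\in S+\F}|t\rangle\langle t|
       +\sum_{s\in S}y_s|s\rangle\langle\bar s|\Bigr).
\end{equation}
For $\alpha\in\F$ the operator $\rho^{T_\alpha}$ consists of
positive $2\times2$ blocks. In fact, $\rho$ is separable across
each proper cut $\alpha\in\F$. It is a sum of operators on the
spaces spanned by $s,\bar s,s+\alpha,\bar s+\alpha$. Across the
cut these are two-qubit systems, for which PPT implies
separability \cite{Hor2}.

For $s_1=0$ choose $y_s=\pm e^{i\pi/4}$ with independent random
signs. Then each $c_j$ is $\sqrt2/|S+\F|$ times a sum of $|S|/2$
independent signs. A sum of $\ell$ such signs has mean modulus at
least $\sqrt{\ell/2}$ \cite{Sza}. So for some choice of signs
\begin{equation}\label{lower2}
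 2^{-n/2}\sum_j|c_j|\geq G(\F)/\sqrt2 .
\end{equation}
The left hand side is a violation of one of the inequalities of
\cite{WW2,ZB}. Indeed, for $A,A'=(\sigma_x\pm\sigma_y)/\sqrt2$ the
operators $2^{-n/2}\sigma_j$ are the products of factors $(A\pm
A')/2$. Classically exactly one such product is nonzero, so any
signed sum of them has local bound one. If $|S|=2$, the left hand
side of (\ref{lower2}) equals $G(\F)$.

As an example let $\F$ consist of $\emptyset$, the single sites,
and their complements, with $n\geq23$. For $S$ closed under
complements and $|S|=2\ell$, we claim that $N=|S+\F|$ is at least
$2(n+1)\sqrt\ell$. The set $S+\F$ is the union of the Hamming
balls of radius one around the points of $S$. Two distinct balls
share at most two points, and no ball meets both members of an
antipodal pair. The Cauchy--Schwarz inequality then gives
$N\geq2\ell(n+1)^2/(n-1+2\ell)$, which proves the claim for
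$\sqrt\ell\leq(n-1)/2$. Further, $S+\F$ contains at least $n\ell$
edges of the cube, whereas $N$ points span at most $\frac
N2\log_2N$ edges \cite{Har}. If the claim failed, $N\geq2\ell$
would give $N<2(n+1)^2$, and therefore
$\sqrt\ell<(1+\frac1n)\log_2(2(n+1)^2)\leq(n-1)/2$. This is the
case already settled. Hence $\ell=1$ is optimal, and the largest
violation is exactly D\"ur's $2^{(n-1)/2}/(n+1)$.

Next consider a partition into $p$ blocks, and $m$ equally spaced
directions, with observables $e^{i\varphi_x}|1\rangle\langle0|+
e^{-i\varphi_x}|0\rangle\langle1|$. We use (\ref{rhoS}) with
$S=\F={\cal P}$, label the elements of ${\cal P}$ by
$t\in\{0,1\}^p$, and take phases of Rudin--Shapiro type
\cite{Rud},
\begin{equation}\label{phases}
 y_t=i^p(-1)^{t_1t_2+t_2t_3+\cdots+t_pt_1}.
\end{equation}
They satisfy $y_{\bar t}=(-1)^py_t=y_t^*$. With
$h=i(\sigma_x+\sigma_z)/\sqrt2$ define
\begin{eqnarray}
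 F(\theta)&=&\tfrac12\tr\bigl(he^{i\theta_1\sigma_z}\cdots
                      he^{i\theta_p\sigma_z}\bigr)\nonumber\\
  &=&2^{-1-p/2}\sum_ty_t\,
     e^{i\sum_\nu(-1)^{t_\nu}\theta_\nu}.\label{Fdef}
\end{eqnarray}
All matrices in the first line belong to SU(2), so $F$ is real and
$|F|\leq1$. Let $\theta_\nu$ be the sum of the measurement angles
in the $\nu^{\rm th}$ block, and set $M_x=m^{-n}F(\theta)$.

For classical signs put
$z_k=\frac1m\sum_xa^k_xe^{i\varphi_x}$, so that $|z_k|\leq\eta_m$.
By the second line of (\ref{Fdef}), $M(a)$ is $\prod_k|z_k|$ times
the value of $F$ obtained from the angles $\arg z_k$. Thus
$\|M\|\leq\eta_m^n$. The correlation function of $\rho$ is
$2^{1-p/2}F(\theta)$. Because $\sum_xe^{2i\varphi_x}=0$, the
exponentials in (\ref{Fdef}) are orthonormal under averaging over
the settings, and $F^2$ has mean $1/4$. This gives $\tr\rho
B=2^{-1-p/2}$. Together with (\ref{kappam}) and (\ref{upper}) we
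find for the largest violation
\begin{equation}\label{sharp}
 \tfrac12\,\kappa(m)^{n/2}\,2^{(n-p)/2}\leq V_{\max}
   \leq\kappa(m)^{n/2}\,2^{(n-p)/2}.
\end{equation}
For $p=n$ our state is the maximally mixed state in an eigenspace
of the so-called CZX symmetry. Its bipartite separability and
multipartite entanglement were found in \cite{LCW}.

Finally, admit arbitrary spin observables, at most $m$ per site,
in local dimension $d$, and let $\rho$ be fully PPT. For the upper
bound we use the averaged variance inequality of \cite{WW}. For
each $\alpha$ we have $(\tr\rho
B)^2\leq\tr\rho\,((B^{T_\alpha})^2)^{T_\alpha}$. The last operator
is $B^2$, expanded according to (\ref{bdef}), with the order of
the factors reversed at the sites in $\alpha$. Averaging over
$\alpha$ replaces the product of two $\gamma$'s at every site by
half their anticommutator, which leaves $|b|^2\one$. By (\ref{bK})
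we get $V\leq\sqrt K$.

For the converse let $Z_k$ be optimal in (\ref{dual}), and let $M$
be a centered Gaussian tensor with covariance $\bigotimes_kZ_k$.
Each $M(a)$ has variance at most one, so $\E\|M\|^2\leq4nm$ by
(\ref{gauss}). The tensor $b$ has covariance $\bigotimes_kQ_k$,
where $Q_k=\sum_{xy}(Z_k)_{xy}v^k_x(v^k_y)^T$ has trace
$\kappa_k$. Rotate the $\gamma$'s so that each $Q_k$ is diagonal.
Then the $b_j$ are independent, and their variances add up to $K$.
All $\gamma_j^{T_\alpha}$ are Hermitian unitaries, so
(\ref{gauss}) gives $\E\,w^2\leq4Kn\ln(2d)$ for
$w=\max_\alpha\|B^{T_\alpha}\|$. The state
\begin{equation}\label{rhoB}
 \rho=d^{-n}(\one+B/w)
\end{equation}
is fully PPT by construction, and $\tr\rho B=|b|^2/w$. (That such
random perturbations of $\one$ are PPT but typically entangled is
known \cite{AS}.) Hence $|b|^2\leq V_{\max}\,w\,\|M\|$ for almost
every sample. Taking expectations and using the Cauchy--Schwarz
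inequality yields
\begin{equation}\label{rate}
 \frac{\sqrt K}{4n\sqrt{m\ln(2d)}}\leq V_{\max}\leq\sqrt K.
\end{equation}

Let us collect the results on correlation inequalities. With two
settings, in any dimension and for any family $\F$, the largest
violation lies between $G(\F)/\sqrt2$ and $G(\F)$. For a partition
and $m$ equally spaced directions it is given by (\ref{sharp}).
For $m=2$ the upper bound is that of \cite{WW}. For $m=3$ and
$p=n$ we get $V\geq\frac12(9/8)^{n/2}$ from a state separable
across every cut, which exceeds one for $n\geq12$. If all sites
use the same spin directions, (\ref{rate}) gives an alternative
for fully PPT states. Either $\Gamma$ is a correlation matrix of
signs, and there is never a violation, or the violation grows
exponentially with base $\sqrt\kappa$. The supremum of this base
is $2/\sqrt3$ for qubits, and $\sqrt{\pi/2}$ for general spin
observables.

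\section{Unbounded Violations and Main Result}

We now keep $n$ fixed and let the dimension grow. For $n=2$,
Equation~(\ref{VR}) asks for a PPT state with large realignment
norm. Bell diagonal states in dimension $4\times4$ with
$\|\cdot\|_R=3/2$ are known \cite{BFP}. We describe such a state
in a form which can be checked by hand.

Label the basis of ${\mathbb C}^4$ by the field
$\{0,1,\omega,\omega^2\}$, in which $1+1=0$ and
$\omega^2=1+\omega$. Let $W|x,y\rangle=|x',y'\rangle$, with
\begin{equation}
 x'=x+\omega(x+y),\qquad y'=y+\omega(x+y).
\end{equation}
Since $x'+y'=x+y$, this permutation is an involution. Its four
fixed points are the pairs with $x=y$. Hence
\begin{equation}
 \tau=(\one-W)/12
\end{equation}
is a density matrix. The linear forms $x,y,x',y'$ have the
coefficients $(1,0)$, $(0,1)$, $(\omega^2,\omega)$,
$(\omega,\omega^2)$, so any two of them are independent. Therefore
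$W^{T_2}=\sum_{x,y}|x',y\rangle\langle x,y'|$ is again a
permutation matrix. Being Hermitian, it has eigenvalues $\pm1$,
and $\tau$ is PPT.

In the bases of matrix units the coefficient matrix of $W$ is
$W^R=\sum_{x,y}|x',x\rangle\langle y',y|$, which is a permutation
matrix for the same reason. That of $\one$ is
$|\Omega\rangle\langle\Omega|$, with $\Omega=\sum_x|x,x\rangle$.
The conditions $y'=y$ and $x'=x$ are both equivalent to $x=y$, so
$W^R\Omega=\Omega$. Thus $\tau$ has the coefficient matrix
$W^R(|\Omega\rangle\langle\Omega|-\one)/12$. Its singular values
are $3/12$, once, and $1/12$, fifteen times, whence
$\|\tau\|_R=3/2$.

The state $\tau^{\otimes\ell}$ is PPT and has local dimension
$d=4^\ell$. For it, (\ref{VR}) becomes
\begin{equation}\label{final2}
 V\geq\frac{4\,\bigl((3/2)^\ell-2^{1-\ell}\bigr)}
           {e^2\bigl(3+\ln(4^\ell+1)\bigr)^2}.
\end{equation}
This proves (\ref{main2}). For other dimensions one embeds the
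largest power of four which fits.

For $n\geq3$ we return to (\ref{Vgen}). Put $N=d^2-1$, and let
$B=\sum_jg_j\,H_{j_1}\otimes\cdots\otimes H_{j_n}$, with
$j\in\{1,\dots,N\}^n$ and independent standard Gaussians $g_j$.
Define the fully PPT state $\rho$ by (\ref{rhoB}), so that
$\tr\rho B=|g|^2/(wd^n)$. We have $\sum_{l=1}^NH_l^2=(N/d)\one$,
and likewise for the transposed basis. Therefore (\ref{gauss})
gives
\begin{equation}
 \E\,w^2\leq4n\ln(2d)\,(N/d)^n.
\end{equation}
The unit sphere of ${\cal L}$ has a $\frac1{2n}$-net with at most
$(1+4n)^N$ points. Moving the $n$ arguments in the definition of
$\|B\|_\varepsilon$ to the net, one at a time, changes the value
by at most $\|B\|_\varepsilon/2$ in total. So $\|B\|_\varepsilon$
is at most twice the largest modulus of $(1+4n)^{nN}$ standard
Gaussians, and
\begin{equation}
 \E\|B\|_\varepsilon^2\leq16\,nN\ln(1+4n).
\end{equation}
By (\ref{Vgen}) the supremum $V_{\max}$ of the violations by fully
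PPT states satisfies $|g|^2\leq
V_{\max}\,d^nL_d^n\,w\,\|B\|_\varepsilon$ almost surely. Taking
expectations, with $\E|g|^2=N^n$ and $N\leq d^2$, we arrive at
\begin{equation}\label{finaln}
 V_{\max}\geq\frac{(d-1/d)^{n/2}}
     {8n\,d\,L_d^n\sqrt{\ln(2d)\ln(1+4n)}},
\end{equation}
which proves (\ref{mainn}).

Altogether, for every $n\geq2$ fully PPT states violate Bell
inequalities by a power of the local dimension. Up to logarithms
the exponent is at least $\log_4(3/2)$ for two parties and $n/2-1$
for more, compared with the ceiling $n-1$ for arbitrary states.
Two consequences deserve mention. First, a local hidden state
model is a special local model, so the same violations occur for
steering inequalities. This answers the question in \cite{HMY}
whether PPT states can violate those unboundedly. Second,
(\ref{VR}) shows that {\it every} state with $\|\rho\|_R>1$
violates a Bell inequality on sufficiently many copies.
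Nonlocality of many copies was known for states useful for
teleportation \cite{Pal}, and recently for all distillable states
\cite{Dist}. Neither class contains a PPT state.

We do not know whether the exponents in (\ref{main2}) and
(\ref{mainn}) are optimal. Also, our upper bounds for more than
two settings are proved for spin observables only. It remains open
whether, at fixed $n\geq3$, fully PPT states can violate
correlation inequalities without bound when the observables are
arbitrary.

\end{document}
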